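\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\pn}{\unlhd_{p^*}}
\newcommand{\defp}{\operatorname{def}_p}

\begin{document}

\title{An elementary route from $p$-deficiency to $p$-largeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Burnside asked in 1902 whether finitely generated torsion groups must be
finite, and Golod \cite{Gol} showed in 1964 that they need not be. A
particularly easy source of counterexamples is due to Schlage-Puchta
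\cite{SP}. For a prime $p$ he introduced the $p$-deficiency of a
presentation, a version of the deficiency in which a relator that is a
$p^k$th power counts as only $p^{-k}$ of a relator. Button and
Thillaisundaram \cite{BT} then proved that finitely \emph{presented} groups
of $p$-deficiency greater than one are very far from being torsion. Recall
that a group is called
\begin{itemize}
\item \emph{large} \cite{Pr} when one of its finite index subgroups maps
onto a non-abelian free group;
\item \emph{$p$-large} \cite{Lac} when that subgroup can be chosen normal
and of $p$-power index.
\end{itemize}

\begin{thm*}[\cite{BT}, Theorem 2.2]
Every finitely presented group that has a presentation of $p$-deficiency
greater than one is $p$-large.
\end{thm*}

The proof in \cite{BT} uses Schlage-Puchta's rewriting to build an abelian
$p$-series with rapid descent, and then quotes Lackenby's theorem
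\cite[Theorem 1.15]{Lac} that a finitely presented group with such a series
is $p$-large. The difficulty lies in Lackenby's theorem, which is proved
using the topology of finite covers and ideas from error-correcting codes.
Barnea and Schlage-Puchta \cite{BSP} also appeal to Lackenby's work for
largeness, and we know of no earlier proof that avoids it.

Here we give a short proof that needs only textbook facts about free groups
and finite $p$-groups. We delete relators for as long as this does not
change the finite $p$-quotients. For each relator $w^{p^k}$ that remains,
$w$ then has order exactly $p^k$ in some finite $p$-quotient, and so a single
count produces a subgroup of \emph{ordinary} deficiency at least two. The
argument of Baumslag and Pride \cite{BP}, which is brief and is included in
full, now supplies a free quotient. The deleted relators die in this
quotient because free groups are residually $p$.

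Several ingredients have appeared before. Counting relators in a subgroup
modulo which their roots have known order goes back at least to Allcock
\cite{All}. It was combined with the Baumslag--Pride theorem by Olshanskii
and Osin \cite{OO} for sufficiently high powers, and by Zer\'on-Medina Laris
\cite{Z1} under a hypothesis on the orders of the roots in finite quotients.
The closest earlier arguments are those of Thillaisundaram
\cite[Theorem 3]{Th} and Zer\'on-Medina Laris \cite[Theorem 2.6]{Z2}. They
use the Frattini subgroup to show that a relator whose root never attains
its expected order is no obstacle to $p$-largeness, but both take the above
theorem as an input. Our way of obtaining an exact order from a smallest
possible $p$-quotient is similar to a step in \cite[Section 4]{BSP}. What we
add is the passage to a minimal set of relators, which makes all the orders
exact at once and so reduces the theorem to that of Baumslag and Pride.

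Section 1 fixes notation and lists the standard facts we use. Section 2
recalls the Baumslag--Pride argument, and Section 3 proves the theorem. In
Section 4 we note two further consequences of the proof.

\section{Some background}

We fix a prime $p$. The notation $N\pn A$ means that $N$ is a normal
subgroup of $A$ whose index is a finite power of $p$, possibly $1$. Such
subgroups are closed under finite intersections. The group $A$ is
\emph{residually $p$} if the intersection of all of them is trivial. The
\emph{core} of a subgroup is the intersection of its conjugates.

In a presentation $\langle X|R\rangle$ the set $X$ is always finite, while
$R$ is a possibly infinite set of non-trivial elements of the free group
$F=F(X)$. We write $\ncl{R}$ for the normal closure of $R$ in $F$, and $F_d$
for the free group of rank $d$. A finite presentation has \emph{deficiency}
$|X|-|R|$. By linear algebra, if the deficiency is $e\ge1$ then the group
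maps onto $\Z^e$.

We also need the following classical facts.
\begin{enumerate}
\item[(a)] A non-trivial finite $p$-group has a normal subgroup of order
$p$.
\item[(b)] A subgroup of index $n$ in $F_d$ is free of rank $n(d-1)+1$.
This and the Reidemeister--Schreier process can be found in \cite{LS}.
\item[(c)] Free groups are residually $p$ \cite{Iw}.
\item[(d)] If $F/\ncl{R}$ is finitely presented, then $\ncl{R}=\ncl{R_0}$
for some finite subset $R_0$ of $R$ \cite{Neu}.
\item[(e)] If $L$ is subnormal of $p$-power index in $A$, then the core $C$
of $L$ satisfies $C\pn A$.
\end{enumerate}
For (e), induction along a subnormal series reduces us to the case
$L\pn M\pn A$. There the finitely many conjugates $L'$ of $L$ all satisfy
$L'\pn M$, so their intersection has $p$-power index.

\section{Groups with ordinary deficiency at least two}

The following theorem and its proof are due to Baumslag and Pride.

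\begin{thm}[\cite{BP}]\label{thm:BP}
Let $H$ have a finite presentation of deficiency at least two. Then for
every sufficiently large $n$, some normal subgroup of index $n$ in $H$ maps
onto $F_2$.
\end{thm}

\begin{proof}
Say there are $k+1$ generators and $m\le k-1$ relators, and take a
surjection $\theta:H\to\Z$. Running Euclid's algorithm on the images of the
generators by means of Nielsen moves, we may assume that the generators are
$t,y_1,\ldots,y_k$, with $\theta(t)=1$ and all $\theta(y_i)=0$. Each relator
has exponent sum zero in $t$, so it is a word in the elements
$y_{i,j}=t^jy_it^{-j}$. After conjugating the relators by powers of $t$, we
can fix $\ell\ge0$ such that only subscripts $0\le j\le\ell$ occur.

Let $n>k\ell$. By Reidemeister--Schreier, the subgroup $\theta^{-1}(n\Z)$ has
a presentation with generators $z=t^n$ and $y_{i,j}$ for $0\le j<n$. Its
$mn$ relators are the conjugates of the old relators by
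$1,t,\ldots,t^{n-1}$. These are words in the $y_{i,j}$ with $0\le j<n+\ell$,
where for $j\ge n$ we read $y_{i,j}$ as $zy_{i,j-n}z^{-1}$.

Now kill all the generators $y_{i,j}$ with $0\le j<\ell$. This removes $z$
from every relator. The quotient is therefore $\Z*B$, where $B$ has
$k(n-\ell)$ generators and $mn$ relators. Since
$k(n-\ell)-mn\ge n-k\ell>0$, the group $B$ maps onto $\Z$, and so $\Z*B$
maps onto $F_2$.
\end{proof}

\section{From $p$-deficiency to ordinary deficiency}

\begin{defn*}[\cite{SP}, normalised as in \cite{BT}]
For $1\ne r\in F$, write $r=w_r^{q_r}$ with $w_r\in F$ and with $q_r\ge1$ a
power of $p$ that is as large as possible. The \emph{$p$-deficiency} of
$\langle X|R\rangle$ is
\[
\defp(X,R)=|X|-\sum_{r\in R}\frac1{q_r}.
\]
\end{defn*}

\begin{defn*}
A subset $S$ of $R$ \emph{controls} $R$ if every $N\pn F$ that contains $S$
also contains $R$.
\end{defn*}

Our first lemma holds the one new idea.

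\begin{lem}\label{lem:min}
Let $S$ be a finite subset of $R$ which controls $R$ and is minimal with
this property. Then there is $N\pn F$, containing $S$, such that
$N/\ncl{S}$ has a finite presentation of deficiency at least
\[
1+[F:N]\,(\defp(X,R)-1).
\]
\end{lem}

\begin{proof}
Fix $s\in S$. By minimality some $L\pn F$ contains $S\setminus\{s\}$ but
not $R$, and then $s\notin L$ because $S$ controls $R$. Among all $L\pn F$
that contain $S\setminus\{s\}$ but not $s$, take one of least index. By (a),
$F/L$ has a normal subgroup $N_s/L$ of order $p$. The choice of $L$ forces
$s\in N_s$, and so $S\subseteq N_s$. Moreover $w_s$ has order exactly $q_s$
modulo $N_s$. For otherwise $q_s\ge p$ and $w_s^{q_s/p}\in N_s$, and taking
the $p$th power gives $s\in L$.

Let $N$ be the intersection of the $N_s$ (or $F$, if $S$ is empty), and put
$n=[F:N]$. Then $S\subseteq N\pn F$, and for every $s\in S$ the order of
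$w_s$ modulo $N$ is $q_s$. Hence $F$ is the union of $n/q_s$ sets of the form
$Ng\langle w_s\rangle$. As $w_s$ commutes with $s$, every conjugate of $s$ in
$F$ is conjugate under $N$ to one of the corresponding $n/q_s$ elements
$gsg^{-1}$. So $\ncl{S}$ is the normal closure in $N$ of
$\sum_{s\in S}n/q_s$ elements. By (b), this gives a presentation of
$N/\ncl{S}$ with deficiency
\[
n(|X|-1)+1-\sum_{s\in S}\frac n{q_s}\ \ge\ 1+n(\defp(X,R)-1).\qedhere
\]
\end{proof}

The second lemma puts back the relators outside $S$.

\begin{lem}\label{lem:back}
Suppose that $S$ controls $R$. Let $M$ be subnormal of $p$-power index in
$F$, and let $\phi$ be a homomorphism from $M$ to a residually $p$ group
$Q$. If $\ncl{S}\le\ker\phi$ then $\ncl{R}\le\ker\phi$.
\end{lem}

\begin{proof}
Let $U\pn Q$. Then $\phi^{-1}(U)$ is subnormal of $p$-power index in $F$ and
contains $\ncl{S}$. Its core contains $S$ and has $p$-power index by (e), so
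it contains $R$. Thus $\ncl{R}\le\phi^{-1}(U)$ for every $U$, and the
intersection of these subgroups is $\ker\phi$.
\end{proof}

\begin{thm}[Main theorem]\label{thm:main}
Let $G=\langle X|R\rangle$, where $R$ is finite or infinite, and suppose
that $\defp(X,R)>1$. If $G$ is finitely presented then $G$ is $p$-large.
\end{thm}

\begin{proof}
By (d), some finite subset of $R$ controls $R$. Take a minimal such subset
$S$, and let $N$ be as in Lemma \ref{lem:min}. The presentation of
$N/\ncl{S}$ found there has deficiency greater than one, hence at least two.
Theorem \ref{thm:BP}, with $n$ a large power of $p$, gives a subgroup
$M\pn N$ and a surjection $\phi:M\to F_2$ with $\ncl{S}\le\ker\phi$. By (c)
and Lemma \ref{lem:back}, we have $\ncl{R}\le\ker\phi$.

Let $C$ be the core of $M$ in $F$. It contains $\ncl{R}$, and
$C/\ncl{R}\pn G$ by (e). Finally $C/\ncl{R}$ maps onto $\phi(C)$, which has
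finite index in $F_2$ and so is a non-abelian free group.
\end{proof}

\begin{rem*}
Passing from $R$ to $S$ can change the group. The presentation
\[
\langle x,y,z\,|\,yxy^{-1}x^{-2},\ x^p\rangle
\]
has $p$-deficiency $2-1/p$. Its first relator says that $x=yxy^{-1}x^{-1}$,
which kills $x$ in every nilpotent quotient. Thus $x$ never has order $p$ in
a finite $p$-quotient, and $S$ consists of the first relator alone. In
$\langle x,y,z|S\rangle$ the element $x$ has infinite order.
\end{rem*}

\section{Further applications}

The two lemmas also cover $p$-deficiency equal to one. Thillaisundaram
\cite{Th} deduced from the main theorem that a group with a finite
presentation of this kind has a finite index subgroup mapping onto $\Z$. We
recover this directly, with the index a power of $p$.

\begin{cor}
Let $G=\langle X|R\rangle$ be a finitely presented group with
$\defp(X,R)\ge1$. Then some $H\pn G$ maps onto $\Z^e$, where
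$e\ge1+[G:H](\defp(X,R)-1)$.
\end{cor}

\begin{proof}
Choose $S$ and $N$ as in the proof of Theorem \ref{thm:main}. Then
$N/\ncl{S}$ maps onto $\Z^e$ with $e\ge1+[F:N](\defp(X,R)-1)$. Since $\Z^e$
is residually $p$, Lemma \ref{lem:back} shows that this map factors through
$H=N/\ncl{R}$.
\end{proof}

In Theorem \ref{thm:main}, finite presentability served only to provide a
finite subset that controls $R$. A weaker hypothesis is enough for this.

\begin{cor}
Let $G=\langle X|R\rangle$ with $\defp(X,R)>1$. If the pro-$p$ completion of
$G$ is finitely presented as a pro-$p$ group, then $G$ is $p$-large. In
particular, if $G$ is torsion then its pro-$p$ completion is not finitely
presented.
\end{cor}

\begin{proof}
The completion is $\widehat F/K$, where $\widehat F$ is the free pro-$p$
group on $X$ and $K$ is the closed normal subgroup generated by $R$. Put
$V=K/\overline{K^p[K,\widehat F]}$. We use two standard facts
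\cite[Chapter I, \S4.3]{Se}: the group $V$ is finite when $\widehat F/K$ is
finitely presented, and a subset of $K$ generates $K$ as a closed normal
subgroup exactly when its image generates $V$ topologically. It follows that
some finite $R_0\subseteq R$ generates $K$ as a closed normal subgroup.

If $R_0\subseteq N\pn F$, then the closure $\overline N$ of $N$ in
$\widehat F$ contains $K$, and so $R\subseteq\overline N\cap F=N$. Hence
$R_0$ controls $R$, and the proof of Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
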